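# Excited random walks in stationary ergodic environments with cookies of both signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosygina and Zerner proved that excited random walk on ℤ with bounded i.i.d. cookie stacks is transient iff $|\delta|>1$ and ballistic iff $|\delta|>2$, where $\delta$ is the mean drift per site. We treat stationary ergodic environments, with no mixing assumption and with possibly infinite stacks of cookies of both signs. The walk is transient if $|\delta|>1$, is recurrent if $|\delta|<1$, and has zero speed if $|\delta|<2$. For bounded uniformly elliptic stacks it is also recurrent at $|\delta|=1$ and has zero speed at $|\delta|=2$. Both critical statements can fail for bounded stacks that are merely elliptic. We also give a sufficient condition for positive speed and a quenched scaling limit for $|\delta|<1$.

## 1. Introduction

A cookie environment is an array $\omega\in[0,1]^{\mathbb Z\times\mathbb N}$. The excited random walk $(X_n)$ starts at $0$. On its $i$-th visit to $x$ it steps to $x+1$ with probability $\omega(x,i)$, and to $x-1$ otherwise. We write $P_\omega,E_\omega$ for the law given $\omega$, and $P,E$ for the joint law of the environment and the walk. Put
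$$d_{x,i}=2\omega(x,i)-1,\qquad \Delta_x(n)=\sum_{i\le n}d_{x,i},\qquad \Delta_x^*=\sup_n|\Delta_x(n)|.$$

**Standing assumptions.**

- **(SE)** The sequence of stacks $(\omega(x,\cdot))_{x\in\mathbb Z}$ is stationary and ergodic.
- **(A)** The limit $\delta_x=\lim_n\Delta_x(n)$ exists a.s., and $E\Delta_0^*<\infty$.
- **(WE)** $P(\omega(0,i)>0\ \forall i)>0$ and $P(\omega(0,i)<1\ \forall i)>0$.

Set $\delta=E\delta_0$. The stacks are *bounded by $M$* if $\omega(0,i)=1/2$ a.s. for all $i>M$. In that case (A) is automatic and (WE) is the ellipticity condition of [KZ08]. The environment is *uniformly elliptic* if all $\omega(x,i)$ lie in a fixed compact subset of $(0,1)$. The *reflected environment* $1-\omega(-x,i)$ satisfies the standing assumptions, with mean drift $-\delta$.

### Previous results

For bounded i.i.d. stacks, Kosygina and Zerner [KZ08] proved that the walk is recurrent iff $|\delta|\le1$. Extending Basdevant and Singh [BS08], they also proved that its speed is nonzero iff $|\delta|>2$.

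Under (SE), the recurrence criterion was known for nonnegative cookies (Zerner [Z05]). For cookies of both signs, a directional zero–one law and a law of large numbers were known in elliptic environments [KZ13, ABO16]. The two thresholds had been obtained for special dependent environments: leftover environments (Amir and Orenshtein [AO16]), and bounded stacks forming a uniformly ergodic Markov or hidden Markov chain (Travers [T18]). Travers records as open, even for bounded stacks, whether the recurrence threshold holds under (SE). It is known that $\delta>2$ does not imply positive speed under (SE); see [MPV06] and [KZ13, Example 5.7].

Unbounded signed stacks have been studied when the sites are independent. Chakhtoun [C19] assumes a tail bound on the height of a stack. Letterhos [L21] treats identical deterministic stacks satisfying (A), and shows that with infinitely many cookies of both signs the walk can be recurrent or transient at $\delta=1$. The papers [KOS16, KP17] concern a different regime, in which $\Delta_x(n)$ need not converge.

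For $|\delta|<1$, the scaling limit was found by Dolgopyat [D11] for nonnegative stationary ergodic cookies. Dolgopyat and Kosygina [DK12] obtained it, under the averaged law, for bounded i.i.d. signed cookies.

### New results

The critical cases need one more hypothesis. Let $\mathcal F_-$ be generated by the stacks at sites $x<0$, and let
$$\pi_x=\inf_{n\ge0}\prod_{i\le n}2(1-\omega(x,i))\in[0,1].$$
We say that **(C)** holds if there are $M\ge1$ and $c>0$ for which one of the following is true.

- **(C1)** The stacks are bounded by $M$, and $E[\pi_0+\dots+\pi_r\mid\mathcal F_-]\ge c$ a.s. for some fixed $r\ge0$.
- **(C2)** $\omega(0,i)\ge1/2$ for all $i>M$, and $E[\pi_0\mid\mathcal F_-]\ge c$ a.s.

Every bounded uniformly elliptic environment satisfies (C). So does every environment considered in the theorems of [KZ08].

**Theorem 1 (recurrence and transience).**

(a) If $\delta>1$, then $X_n\to+\infty$ a.s. If $\delta<-1$, then $X_n\to-\infty$ a.s. If $|\delta|<1$, the walk is recurrent: a.s. it visits every site infinitely often.

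(b) If $\delta=1$ and (C) holds, the walk is recurrent.

**Theorem 2 (speed).** There is a constant $v$ such that $X_n/n\to v$ a.s.

(a) If $|\delta|<2$, then $v=0$.

(b) If $\delta=2$ and (C) holds, then $v=0$.

(c) Suppose that $\omega(0,i)\ge1/2$ for all $i>M$, and that for some $\gamma>2$,
$$\sum_{n\ge1}P\Big(\sum_{x=1}^n\Delta_x(M)\le\gamma n\Big)<\infty. \tag{1}$$
Then $v>0$.

(d) If (C) holds and $v>0$, then $\sum_nP(\delta_1+\dots+\delta_n\le\gamma n)<\infty$ for every $\gamma<1$.

The corresponding statements for negative $\delta$ follow by reflection. Thus, **in every bounded, uniformly elliptic, stationary ergodic environment, the walk is recurrent iff $|\delta|\le1$, and its speed is zero whenever $|\delta|\le2$.** The next theorem shows that (C) cannot be omitted.

**Theorem 3 (counterexamples).** There are stationary ergodic environments with all $\omega(x,i)\in(0,1)$ such that

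(a) the stacks are bounded by $2$, $\delta=1$, and $X_n\to+\infty$ a.s.;

(b) the stacks are bounded by $3$, $\delta=2$, and $v>0$.

**Theorem 4 (quenched scaling limit).** Let $|\delta|<1$. For a.e. $\omega$, the process $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law under $P_\omega$, in the Skorokhod topology, to the solution of
$$\mathcal X_t=\mathcal B_t+\delta\Big(\max_{s\le t}\mathcal X_s-\min_{s\le t}\mathcal X_s\Big), \tag{2}$$
where $\mathcal B$ is a standard Brownian motion.

Theorems 1 and 3 settle the question recorded in [T18]. Theorem 4 answers the case $|\delta|<1$ of open question (a) in [KZ08] without independence or boundedness. For $\delta>2$ we do not obtain an exact ballisticity criterion in general, since there is a gap between parts (c) and (d) of Theorem 2. We do obtain one, namely $v>0$ iff $\delta>2$, in the following two classes.

- *Bounded $\varphi$-mixing environments, with any mixing rate.* Here (C1) holds for large $r$, because $E\pi_0>0$. If $\delta>2$, Azuma's inequality along residue classes modulo a large integer gives (1).
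- *I.i.d. environments whose negative cookies lie at bounded depth.* Here (C2) holds. If $\delta>2$, Hoeffding's inequality gives (1) for large $M$. The positive cookies need only have integrable total drift.

**Sources of ideas.** The branching processes below come from [BS08, KZ08], and their duality is a form of the subduality in [ABO16]. Lemma 6 develops Zerner's observation [Z05] that a transient walk consumes mean drift $1$ per site. A constant floor for the branching process appears in [KZ08]. The weights in Section 5 follow the classical capacity method for hitting probabilities. Section 8 follows the scheme of [D11, DK12].

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Branching processes and a balance identity

Using i.i.d. uniform variables independent of $\omega$, construct coins $\xi_{x,i}\in\{\pm1\}$ that are independent under $P_\omega$, with $P_\omega(\xi_{x,i}=1)=\omega(x,i)$. The walk makes the step $\xi_{x,i}$ on its $i$-th visit to $x$. The joint sequence of stacks and coins is stationary and ergodic.

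By (A), $\omega(x,i)\to1/2$ as $i\to\infty$. So every site has infinitely many coins of each sign. Hence a.s. the walk either visits every site infinitely often or tends to $+\infty$ or $-\infty$.

Let $S_x(k)$ be the number of pluses before the $k$-th minus at $x$. Let $F_x(k)$ be the number of minuses before the $k$-th plus. Both functions vanish at $0$, are nondecreasing, and tend to infinity. Comparing the positions of the $l$-th minus and the $(n+1)$-th plus gives
$$F_x(n+1)\ge l\iff S_x(l)\le n\qquad(l,n\ge0). \tag{3}$$
Put
$$\tau_x(k)=k+F_x(k),\qquad N_x(k)=\sum_{i\le\tau_x(k)}(\xi_{x,i}-d_{x,i}).$$
We use the conventions $F_x(\infty)=\tau_x(\infty)=\infty$ and $\Delta_x(\infty)=\delta_x$. Finally, let
$$e_x(k)=\sup_{n\ge k}|\Delta_x(n)-\delta_x|,\qquad \chi_x(k)=\min\{1,2e_x(k)\}.$$
Then $Ee_0(k)\to0$ as $k\to\infty$, and $d_{x,i}^2\le\chi_x(k)$ for $i>k$.

**Lemma 5.** Fix $x$ and $k\ge1$, and omit them from the notation. Then
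$$F=k-\Delta(\tau)-N,\qquad E_\omega N=0,\qquad |E_\omega\tau-2k|\le\Delta^*,$$
$$E_\omega N^2=E_\omega\sum_{i\le\tau}(1-d_i^2)\le E_\omega\tau,\qquad E_\omega|N|^3\le C(k+\Delta^*)^{3/2}.$$

*Proof.* The first identity says that $\sum_{i\le\tau}\xi_i=k-F$. Since $\sum_{i\le n\wedge\tau}\xi_i\le2k-n\wedge\tau$, optional stopping gives $E_\omega(n\wedge\tau)\le2k+\Delta^*$. Thus $E_\omega\tau<\infty$, and optional stopping in $L^2$ gives the first two moments of $N$.

The identity $\tau=2k-\Delta(\tau)-N$ now gives the estimate on $E_\omega\tau$, and also $E_\omega\tau^2\le C(k+\Delta^*)^2$. Burkholder's inequality gives $E_\omega|N|^3\le CE_\omega\tau^{3/2}$. ∎

The *forward process* started from $l$ is defined by $V_0=l$ and $V_{y+1}=S_y(V_y)$.

A *floor* is a sequence $\ell_x\in\{0,\dots,L\}$ obtained by applying a fixed measurable function to the shifts of $\omega$. The *backward process* with this floor is defined by
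$$W_n^n=0,\qquad K_x^n=1+\max(W_{x+1}^n,\ell_{x+1}),\qquad W_x^n=F_x(K_x^n)\quad(x<n).$$
As $n\to\infty$, these variables increase to stationary limits $W_x$ and $K_x$, possibly infinite, which satisfy the same recursion. Under $P_\omega$, both $K_x^n$ and $K_x$ are independent of the coins at sites $\le x$. Iterating (3) gives
$$\{W_0\ge l\}=\{\text{the forward process from }l\text{ has }V_y\le\ell_y\text{ for some }y\ge1\}. \tag{4}$$

For the floor $\ell\equiv0$ we write $D_x^n,D_x$ in place of $W_x^n,W_x$. Thus $D_0\ge l$ iff the forward process from $l$ dies out. The event $\{D_0<\infty\}$ is shift invariant, so it has probability $0$ or $1$. In the second case we say that *$D$ is finite*.

Let $T_n$ be the hitting time of $n\ge1$. On $\{T_n<\infty\}$,
$$D_x^n\text{ is the number of left steps from }x\text{ before }T_n,\qquad 0\le x\le n. \tag{5}$$
Indeed, for $0\le x<n$, the last step from $x$ before $T_n$ goes right, and the right steps from $x$ outnumber the left steps from $x+1$ by one.

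**Lemma 6 (balance identity).** For every floor,
$$E\Delta_0(\tau_0(K_0))\le1+E(\ell_1-W_1)^+.$$
Equality holds if $W_0<\infty$ a.s.

*Proof.* Summing the first identity of Lemma 5 gives
$$W_0^n=\sum_{x=0}^{n-1}\Big[1+(\ell_{x+1}-W_{x+1}^n)^+-\Delta_x(\tau_x(K_x^n))\Big]-\sum_{x=0}^{n-1}N_x(K_x^n). \tag{6}$$
The terms of the second sum are martingale differences as $x$ decreases. The $x$-th bracket has absolute value at most $1+L+\Delta_x^*$, and its law depends only on $n-x$. Dominated convergence and Cesàro averaging give
$$\lim_n\frac{EW_0^n}{n}=1+E(\ell_1-W_1)^+-E\Delta_0(\tau_0(K_0)).$$
The left side is nonnegative, which proves the inequality.

Lemma 5 and backward induction also give
$$E_\omega\tau_x(K_x^n)\le2\sum_{y=0}^{n-1}(1+L+\Delta_y^*),\qquad0\le x<n. \tag{7}$$
So the second sum in (6) has second moment at most $Cn^2$ under $P$. The first sum, divided by $n$, is dominated by an average of identically distributed integrable variables. Hence $(W_0^n/n)$ is uniformly integrable. If $W_0<\infty$ a.s., this sequence tends to $0$ a.s., so its mean tends to $0$. ∎

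**Lemma 7.** Assume (C). Start the forward process from $l>M$, and let $\sigma=\inf\{y:V_y\le M\}$. Then, with constants independent of $l$,
$$P(\sigma<\infty)\le CP(D_0\ge l),\qquad \sum_{t\ge0}E[2^{-V_t};\sigma>t]\le CP(\sigma<\infty).$$

*Proof.* We always have $P_\omega(S_y(k)=0)\ge2^{-k}\pi_y$. Under (C1) we also have $P_\omega(S_y(k)\le M)\ge2^{-k}$, by requiring coins $M+1,\dots,M+k$ to be minuses.

Consequently, from a state $\le M$ at site $y$, the process dies out with $P_\omega$-probability at least $c(\pi_y+\dots+\pi_{y+r})$, where $r=0$ under (C2). The quantity $P_\omega(\sigma=y)$ depends only on the stacks to the left of $y$. Conditioning on these stacks and using (C) gives
$$P(\sigma=y,\ V\text{ dies out})\ge cP(\sigma=y).$$
Likewise, $E_\omega[2^{-V_t};\sigma>t]$ depends only on the stacks to the left of $t$. The two one-step bounds therefore give, under (C1) or (C2),
$$P(\sigma=t+1)\ge cE[2^{-V_t};\sigma>t].$$
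Sum over $y$ and over $t$. ∎

## 3. Recurrence, transience and the law of large numbers

**Proposition 8.**

(i) If $\delta>1$, then $D$ is finite.

(ii) If $D$ is finite, then $\delta\ge1$.

(iii) If $D$ is finite and (C) holds, then $\delta>1$.

*Proof.* (i) If $D_0=\infty$ a.s., Lemma 6 with the zero floor gives $\delta\le1$.

(ii) We choose a floor that keeps the backward process finite and forces it to consume nearly all the drift. Given $L$, let $\kappa_x=\prod_{i\le L}(1-\omega(x,i))$. Choose $\eta_L>0$ with $P(0<\kappa_0<\eta_L)\le1/L$, and set
$$\ell_x=L\,\mathbf 1\{\kappa_x\ge\eta_L\}.$$
At the first site where $V_y\le\ell_y$, the forward process has conditional probability at least $\eta_L$ of dying out. By (4), $\eta_LP(W_0\ge l)\le P(D_0\ge l)$. So $W_0<\infty$ a.s., and Lemma 6 yields
$$1\le E\Delta_0(\tau_0(K_0))\le\delta+Ee_0(K_0).$$

It remains to show that $K_0\to\infty$ in probability as $L\to\infty$. Let $y\ge1$ be the first site at which all cookies are less than $1$. It is a.s. finite by (SE) and (WE). For every $m$,
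$$P(\ell_y\ne L)\le P(y>m)+m/L,$$
so $P(\ell_y=L)\to1$. On this event, $K_0\ge F_1\circ\dots\circ F_{y-1}(L)$, where an empty composition is the identity. This lower bound tends to infinity a.s.

(iii) Take $\ell\equiv M$. By (4) and Lemma 7, $W_0<\infty$ a.s. Since $K_0>M$ and the cookies beyond depth $M$ have nonnegative drift, $\Delta_0(\tau_0(K_0))\le\delta_0$. Lemma 6 gives
$$\delta\ge1+E(M-W_1)^+\ge1+P(W_0=0).$$
Now $K_0$ is finite and, under $P_\omega$, independent of the coins at $0$. If all cookies at $0$ are strictly greater than $0$, the first $K_0$ coins there are all pluses with positive probability. So $P(W_0=0)>0$ by (WE). ∎

**Proof of Theorem 1.** By (5), on $\{\sup_nX_n=\infty\}$ the walk makes exactly $D_0$ left steps from $0$. If $D$ is not finite, it follows that $P(X_n\to+\infty)=0$.

If $D$ is finite, it follows that the walk a.s. does not visit every site infinitely often. In this case $\delta\ge1$ by Proposition 8(ii). The same proposition shows that the backward process of the reflected environment is not finite, so $P(X_n\to-\infty)=0$. Thus
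$$P(X_n\to+\infty)=\mathbf 1\{D\text{ is finite}\}. \tag{8}$$
The theorem follows from (8) and Proposition 8, applied to the environment and to its reflection. ∎

**The law of large numbers.** For $0\le x\le n-m$ we have $D_x^{x+m}\le D_x^n\le D_x$. The ergodic theorem, followed by $m\to\infty$, gives
$$\frac1n\sum_{x=0}^{n-1}D_x^n\to ED_0\in[0,\infty]\quad\text{a.s.}$$
On $\{T_n<\infty\}$, (5) gives $T_n=n+2\sum_{x=0}^{n-1}D_x^n+2J_n$, where $J_n$ counts the left steps from negative sites before $T_n$. Hence a.s.
$$\limsup_n\frac{X_n}n\le v_+:=\frac1{1+2ED_0}.$$
If $ED_0<\infty$, then $J_n$ is a.s. bounded by (8), so $T_n/n\to1/v_+$. Since $|X_t-n|\le T_{n+1}-T_n$ for $T_n\le t<T_{n+1}$, we get $X_t/t\to v_+$.

The same argument applies to the reflected environment. If both expectations are infinite, the two one-sided bounds give $X_n/n\to0$. So the deterministic speed $v$ exists, and
$$v>0\iff ED_0<\infty. \tag{9}$$

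## 4. Proof of Theorem 2(a)

**Lemma 9.** Let $1\le\delta<2$. For a.e. $\omega$ there is $z\in\mathbb N$ such that the process
$$Z_0=z,\qquad Z_{t+1}=F_{-t-1}(1+Z_t)$$
has infinite expected sum, under $P_\omega$, up to its first visit to $0$.

*Proof.* In this proof, relabel site $-t-1$ as $t$. Fix $\beta\in(\delta,2)$ and put $\varepsilon=(\beta-\delta)/4$. Fix $k\ge1$ with $E[e_0(k)+\chi_0(k)]<\varepsilon^2$. Abbreviate $e_t=e_t(k)$, $\chi_t=\chi_t(k)$ and $N_t=N_t(1+Z_t)$. Define
$$b_t=\frac z2+\varepsilon t,\qquad Y_t=z+\sum_{s<t}(1-\delta+\chi_s-N_s),\qquad\rho=\inf\{t:Y_t\le b_t\}.$$
By the ergodic theorem, for a.e. $\omega$ and all large $z$, we have for every $t\ge0$
$$\Big|\sum_{s<t}(\delta_s-\delta)\Big|+\sum_{s<t}(e_s+\chi_s)\le\varepsilon b_t,\qquad \Delta_t^*+k\le\varepsilon b_t.$$
By Lemma 5 and induction on $t$, it follows that for $t<\rho$,
$$|Z_t-Y_t|\le\varepsilon b_t\le\varepsilon Y_t,\qquad Z_t\ge k.$$

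Write $E_t$ for expectation under $P_\omega$ given the coins used before step $t$. On $\{t<\rho\}$, Lemma 5 gives
$$(2(1-\chi_t)-3\varepsilon)Y_t\le E_tN_t^2\le CY_t,\qquad E_t|N_t|^3\le CY_t^{3/2}.$$
For $y>0$ and $u\in\mathbb R$,
$$((y+u)^+)^\beta\ge y^\beta+\beta y^{\beta-1}u+\tfrac12\beta(\beta-1)y^{\beta-2}u^2-Cy^{\beta-3}|u|^3.$$
This follows from Taylor's formula if $|u|\le y/2$, and from convexity otherwise. Therefore, for large $z$, on $\{t<\rho\}$,
$$
\begin{aligned}
E_t(Y_{t+1}^+)^\beta-Y_t^\beta
&\ge\beta Y_t^{\beta-1}\Big[\beta-\delta+(2-\beta)\chi_t-\tfrac32\varepsilon-CY_t^{-1/2}\Big]\\
&\ge2\varepsilon\beta Y_t^{\beta-1}\ \ge\ b_{t+1}^\beta-b_t^\beta.
\end{aligned}
$$
So $(Y_{t\wedge\rho}^+)^\beta-b_{t\wedge\rho}^\beta$ is a submartingale. It starts at a positive value $c$ and is nonpositive on $\{\rho\le t\}$. Hence $E_\omega[Y_t^\beta;\rho>t]\ge c$, and
$$E_\omega Y_{t\wedge\rho}^2\ge c\,b_t^{2-\beta}\to\infty.$$
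On the other hand, $E_tY_{t+1}^2-Y_t^2\le CZ_t$ on $\{t<\rho\}$. Thus $E_\omega\sum_{t<\rho}Z_t=\infty$. Since $Z_t>0$ for $t<\rho$, the lemma follows. ∎

By (9) and reflection, it suffices to show that $\delta<2$ implies $ED_0=\infty$. Suppose instead that $ED_0<\infty$. Then $\delta\ge1$ by Proposition 8. The area of the excursion of $D$ starting at $x$ is
$$\mathcal A_x=\mathbf 1\{D_x=0\}\sum_{t\ge1}D_{x-t}\,\mathbf 1\{D_{x-1},\dots,D_{x-t}>0\}.$$
By stationarity,
$$E\mathcal A_x=\sum_{t\ge1}E[D_0;\ D_t=0,\ D_{t-1},\dots,D_0>0]\le ED_0<\infty.$$

Fix a typical $\omega$, so that every $E_\omega\mathcal A_x$ is finite and Lemma 9 applies to every shift of $\omega$. Choose $y<x$ with $\omega(y,i)<1$ and $\omega(x,i)>0$ for all $i$. Then $P_\omega(D_x=0,\ D_y\ge z)>0$ for every $z$, and this event is independent of the coins to the left of $y$.

On this event, the sum of $D_y,D_{y-1},\dots$ up to the first zero is at most $\sum_{y<u\le x}\mathcal A_u$. For a suitable $z$, Lemma 9 and monotonicity show that the same sum has infinite expectation on the event. This is a contradiction. ∎

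## 5. Proof of Theorem 2(b)

Suppose that $d_{x,i}\ge0$ for $i>M$. Then $\delta_x\ge-M$ and $\sum_i|d_{x,i}|\le\delta_x+2M$. For $0<\lambda\le1/2$, put
$$h_x(\lambda)=\prod_{i\ge1}(1-\lambda d_{x,i}).$$
Since $-u-u^2\le\log(1-u)\le-u$ for $|u|\le1/2$,
$$-\lambda\delta_x-\lambda^2(\delta_x+2M)\le\log h_x(\lambda)\le-\lambda\delta_x. \tag{10}$$

**Lemma 10.** For $k\ge M$,
$$E_\omega(1-\lambda)^{S_x(k)}\ge h_x(\lambda)(1+\lambda)^{-k}.$$
If the stacks are bounded by $M$, then for every $k\ge1$,
$$E_\omega\big[(1-\lambda)^{S_x(k)};\ k+S_x(k)\ge M\big]\le h_x(\lambda)(1+\lambda)^{-k}.$$

*Proof.* The martingale $\prod_{i\le n}(1-\lambda\xi_{x,i})/(1-\lambda d_{x,i})$ is bounded up to the time $k+S_x(k)$ of the $k$-th minus. Optional stopping gives
$$E_\omega\Big[(1-\lambda)^{S_x(k)}\prod_{i\le k+S_x(k)}(1-\lambda d_{x,i})^{-1}\Big]=(1+\lambda)^{-k}.$$
When $k+S_x(k)\ge M$, the product is at most $1/h_x(\lambda)$, with equality for stacks bounded by $M$. Both claims follow. ∎

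For $y\le t$, define
$$G(y,t)=\prod_{x=y}^{t-1}h_x\Big(\frac1{t-x+1}\Big),\qquad f_t(y,k)=\Big(1-\frac1{t-y+2}\Big)^kG(y,t).$$
For $y<t$, apply Lemma 10 with $\lambda=1/(t-y+1)$. This gives
$$E_\omega f_t(y+1,S_y(k))\ge f_t(y,k)\qquad(k\ge M), \tag{11}$$
and, for stacks bounded by $M$,
$$E_\omega\big[f_t(y+1,S_y(k));\ k+S_y(k)\ge M\big]\le f_t(y,k)\qquad(k\ge1). \tag{12}$$

Now assume (C) and $\delta=2$, and suppose for a contradiction that $ED_0<\infty$. Put
$$G_j=G(-j,0),\qquad A=\sum_{j\ge0}(j+1)G_j,\qquad B_t=\sup_{j\ge0}(j+1)^{3/2}G(t-j,t).$$
We have $A\ge1$ and $B_t\ge1$. By (10), the ergodic theorem and summation by parts, $\log G_j\le-(2+o(1))\log j$ a.s. So the supremum defining $B_t$ is finite and attained.

**Step 1: $E[A/B_0]<\infty$.** Start the forward process from $l>M$, and let $\sigma$ be as in Lemma 7. By (11) and optional stopping,
$$\Big(1-\frac1{t+2}\Big)^lG(0,t)\le E_\omega[G(\sigma,t);\sigma\le t]+E_\omega[2^{-V_t};\sigma>t].$$
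For every $s$,
$$\sum_{t\ge s}\frac{G(s,t)}{B_t}\le\sum_{j\ge0}(j+1)^{-3/2}<3.$$
Divide the first inequality by $B_t$, sum over $t\ge0$, and average over $\omega$. Stationarity and Lemma 7 give
$$\sum_{t\ge0}\Big(1-\frac1{t+2}\Big)^lE[G_t/B_0]\le CP(D_0\ge l).$$
Since $\sum_{l>M}(1-\frac1{t+2})^l\ge2^{-M-1}(t+2)$, summing over $l$ gives $E[A/B_0]\le C\,ED_0<\infty$.

**Step 2: $E\log A<\infty$.** By (10), $h_x(\lambda)\le e^{M\lambda}$. Hence
$$G_J\le\Big(\frac{J+1}{j+1}\Big)^MG_j\qquad(0\le j\le J).$$
Let $J$ attain the supremum in $B_0$. Taking $j=0$ gives $B_0\le(J+1)^{M+3/2}$. Summing over $\lfloor J/2\rfloor\le j\le J$ gives
$$A\ge c(J+1)^2G_J=c(J+1)^{1/2}B_0.$$
Therefore $B_0\le C(A/B_0)^{2M+3}$, and so $A\le C(A/B_0)^{2M+4}$. By Step 1, $E\log A<\infty$.

**Step 3: $E\log A=\infty$.** By (10) and $\delta=2$,
$$E\log\big((j+1)^2G_j\big)\ge-C\qquad\text{for all }j.$$
Let $H_n=\sum_{j=0}^{n-1}1/(j+1)$. Concavity of the logarithm gives
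$$\log A\ge\log H_n+\frac1{H_n}\sum_{j=0}^{n-1}\frac{\log\big((j+1)^2G_j\big)}{j+1}.$$
Thus $E\log A\ge\log H_n-C$ for every $n$, contradicting Step 2.

So $ED_0=\infty$, and $v\le0$ by (9). As $X_n\to+\infty$, we conclude that $v=0$. ∎

## 6. Proof of Theorem 2(c) and (d)

**Part (c).** Replacing all cookies beyond depth $M$ by $1/2$ can only increase $D$. So we may assume that the stacks are bounded by $M$, and hence $\delta_x=\Delta_x(M)$. By Lemma 5, for all $n\ge0$,
$$|E_\omega F_x(n+1)-n|\le M+1,\qquad E_\omega F_x(n+1)^2\le n^2+2(2-\delta_x)n+C. \tag{13}$$
For the second bound, use $\Delta_x(\tau)=\delta_x$ when $n+1\ge M$, and absorb the remaining values of $n$ into $C$.

For $q\in(0,1)$, define
$$\mu_x=(1-q)\sum_{j\ge0}q^jE_\omega D_{x+1}^{x+1+j},\qquad Q_x=(1-q)\sum_{j\ge0}q^jE_\omega\big(D_{x+1}^{x+1+j}\big)^2.$$
By (13), these are bounded stationary sequences, with $\mu_x\le(M+1)/(1-q)$, and
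$$|\mu_{x-1}-q\mu_x|\le M+1,\qquad Q_{x-1}\le Q_x+2(2-\delta_x)\mu_x+C.$$
Consequently, with $\Lambda=2(M+1)$ and with $C$ independent of $q$,
$$|\mu_{x-1}-\mu_x|\le\Lambda,\qquad E[(\delta_0-2)\mu_0]\le C. \tag{14}$$

We use the first bound in (14) to control the correlation in the second. Let $p_n$ be the $n$-th term of (1). For $k\ge0$, choose $n_k\in[2^k,2^{k+1})$ minimizing $p_n$. Then $\sum_k2^kp_{n_k}<\infty$. For $a\ge4\Lambda$, put
$$g_k(u)=\min\{(u-a2^k)^+,\,a2^k\},\qquad\text{so that}\qquad\sum_{k\ge0}g_k(u)=(u-a)^+.$$
For $1\le x\le n_k$,
$$|g_k(\mu_x)-g_k(\mu_0)|\le\Lambda2^{k+1}\mathbf 1\{\mu_0>a2^{k-1}\}.$$
By stationarity,
$$
\begin{aligned}
E[(\delta_0-2)g_k(\mu_0)]
&=E\Big[\frac1{n_k}\sum_{x=1}^{n_k}(\delta_x-2)g_k(\mu_x)\Big]\\
&\ge(\gamma-2)Eg_k(\mu_0)-(\gamma+M)a2^kp_{n_k}-(M+2)\Lambda2^{k+1}P(\mu_0>a2^{k-1}).
\end{aligned}
$$
Sum over $k$, using $\sum_k2^{k+1}\mathbf 1\{u>a2^{k-1}\}\le8u/a$. Together with (14), this gives
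$$\Big(\gamma-2-\frac{8(M+2)\Lambda}a\Big)E\mu_0\le C(a),$$
where $C(a)$ does not depend on $q$. Fix $a$ so large that the coefficient is positive. As $q\uparrow1$, $E\mu_0\to ED_0$. Hence $ED_0<\infty$, and $v>0$ by (9). ∎

**Part (d).** Take the floor $\ell\equiv M$. By (4), (9) and Lemma 7, $EW_0<\infty$. Since $\Delta_x(\tau_x(K_x^n))\le\delta_x$, identity (6) gives
$$E_\omega W_0\ge n-\sum_{x=0}^{n-1}\delta_x\qquad\text{for every }n.$$
So the series in (d) is at most
$$\sum_{n\ge1}P\big(E_\omega W_0\ge(1-\gamma)n\big)\le\frac{EW_0}{1-\gamma}<\infty.\qquad∎$$

## 7. Proof of Theorem 3

**Lemma 11.** There is a stationary ergodic sequence $(\zeta_x)$ with $|\zeta_x|<1/2$ and $E\zeta_0=0$ such that a.s., for all large $j$,
$$\sum_{u=1}^j\frac{\zeta_{-u}}{u+1}\ge c(\log j)^{1/3}.$$

*Proof.* Let $U$ be a Haar-distributed $2$-adic integer. The map $U\mapsto U+1$ is ergodic. For $k\ge1$, put
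$$p_k=2^{8^k},\qquad q_k=4^{-k}p_k,\qquad I_k=\{x\in\mathbb Z:(U+x)\bmod p_k<q_k\}.$$
Let $\alpha_K=P(0\in I_1\cup\dots\cup I_K)$ and $\alpha=\lim_K\alpha_K\in[1/4,1/3]$. Define
$$\zeta_x=\tfrac12\Big(\alpha-\mathbf 1\Big\{x\in\bigcup_kI_k\Big\}\Big).$$
The events $\{0\in I_k\}$ involve disjoint sets of binary digits of $U$, so they are independent. Hence
$$\alpha-\alpha_K\ge(1-\alpha_K)4^{-K-1}\ge4^{-K}/6.$$

The set $I_k$ meets $[-q_k,-1]$ with probability at most $2\cdot4^{-k}$. By Borel–Cantelli, a.s. this happens for only finitely many $k$. So for large $K$ and $q_K\le n<q_{K+1}$, no $I_k$ with $k>K$ meets $[-n,-1]$. The set $I_1\cup\dots\cup I_K$ has period $p_K$ and density $\alpha_K$. Therefore
$$s_n:=\sum_{u=1}^n\zeta_{-u}\ge\frac{4^{-K}}{12}\,n-\min(n,p_K).$$
Summation by parts gives
$$\sum_{u=1}^j\frac{\zeta_{-u}}{u+1}=\sum_{n=1}^j\frac{s_n}{(n+1)(n+2)}+\frac{s_j}{j+2}.$$
For large $K$, the block $q_K\le n<q_{K+1}$ contributes at least
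$$c4^{-K}\log(q_{K+1}/q_K)-C\big(1+\log(p_K/q_K)\big)\ge c2^K-CK.$$
Any initial part of that block contributes at least $-CK$. So for $q_K\le j<q_{K+1}$, the whole sum is at least $c2^K-CK^2-C(U)$. Since $\log j\le8^{K+1}$, the lemma follows. ∎

**The environment.** Fix $\theta\in\{1,2\}$, and set $M=\theta+1$ and $\delta_x=\theta+\zeta_x$. Define
$$\overline G(y,t)=\exp\Big(-\sum_{x=y}^{t-1}\frac{\delta_x}{t-x+1}\Big),\qquad \overline A_t=\sum_{j\ge0}(j+2)^{\theta-1}\,\overline G(t-j,t)\ge1.$$
By Lemma 11, the terms of this series are a.s. $O\big(j^{-1}e^{-c(\log j)^{1/3}}\big)$. Thus $\overline A_t<\infty$ a.s.

For $0<a\le1/8$, put $\eta_x=a/\overline A_{x+1}$. Define the cookies by
$$d_{x,i}=1-2\eta_x\ \ (i\le\theta),\qquad d_{x,\theta+1}=\zeta_x+2\theta\eta_x,\qquad d_{x,i}=0\ \ (i>M).$$
This environment is stationary and ergodic, and all its cookies lie in $(0,1)$. The total drift at $x$ is indeed $\delta_x$, so $\delta=\theta$. By (10), $G\le\overline G$.

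**The extinction estimate.** Start the forward process from $l\ge\theta$, and now let $\sigma=\inf\{y:V_y<\theta\}$. If $k\ge\theta$ and $S_y(k)\ge\theta$, then $k+S_y(k)\ge M$. So by (12), the process $f_t(y,V_y)\mathbf 1\{\sigma>y\}$, $0\le y\le t$, is a supermartingale. Since $f_t(t-1,k)=(2/3)^kh_{t-1}(1/2)\ge(2/3)^k/8$, for $t\ge1$ we get
$$E_\omega\big[(2/3)^{V_{t-1}};\sigma>t-1\big]\le8\Big(1-\frac1{t+2}\Big)^l\,\overline G(0,t).$$

Suppose that $k\ge\theta$ and $S_x(k)<\theta$. Then one of the first $\theta$ coins at $x$ is a minus. Moreover, the fair coins with indices $4,\dots,k$ include at most one plus. These two events are independent, so
$$P_\omega(S_x(k)<\theta)\le C\eta_x\,k2^{-k}\le C\eta_x(2/3)^k.$$
Combining the two bounds,
$$P_\omega(\sigma=t)\le Ca\Big(1-\frac1{t+2}\Big)^l\,\frac{\overline G(0,t)}{\overline A_t},$$
with an absolute constant $C$. Extinction implies $\sigma<\infty$. By (4) and stationarity,
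$$P(D_0\ge l)\le Ca\,E\Big[\frac1{\overline A_0}\sum_{t\ge1}\Big(1-\frac1{t+2}\Big)^l\,\overline G(-t,0)\Big].$$

If $\theta=1$, this gives $P(D_0\ge1)\le Ca<1$ for small $a$. So $D$ is finite, and $X_n\to+\infty$ a.s. by (8).

If $\theta=2$, summing over $l\ge2$ gives $ED_0\le1+Ca$. So $v>0$ by (9). ∎

## 8. Proof of Theorem 4

We use the following theorem of Chaumont and Doney [CD99]. For $\alpha,\beta<1$, the equation
$$\mathcal X_t=\mathcal B_t+\alpha\max_{s\le t}\mathcal X_s+\beta\min_{s\le t}\mathcal X_s$$
has a pathwise unique continuous solution, and this solution is adapted to $\mathcal B$.

By reflection, assume $0\le\delta<1$. The walk is recurrent, and $D_0=\infty$ a.s. both for the environment and for its reflection. Put
$$L_n(x)=\#\{j<n:X_j=x\},\qquad R_n=\max_{j\le n}X_j-\min_{j\le n}X_j.$$
Under $P_\omega$, the process $\mathcal M_n=X_n-\sum_x\Delta_x(L_n(x))$ is a martingale with increments bounded by $2$, and
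$$n-\langle\mathcal M\rangle_n=\sum_x\sum_{i\le L_n(x)}d_{x,i}^2.$$

**Step 1: the drift.** If $0\le x\le\max_{j\le n}X_j-m$, then $L_n(x)\ge D_x^{x+m}$ by (5). Hence
$$|\Delta_x(L_n(x))-\delta_x|\le e_x(D_x^{x+m}).$$
The right side is stationary and ergodic in $x$, and its mean tends to $0$ as $m\to\infty$. For fixed $m$, the last $m$ sites of the range contribute $o(R_n)$, because $\Delta_x^*=o(|x|)$ a.s. The negative sites are treated by reflection. The ergodic theorem now gives
$$\mathcal E_n:=\max_{j\le n}|X_j-\mathcal M_j-\delta R_j|=o(R_n)\quad\text{a.s.} \tag{15}$$

**Step 2: the range.** Fix $s\le t\le n$, and let $w$ be the oscillation of $\mathcal M$ on $[s,t]$. Suppose that during $[s,t]$ the running minimum falls by $a_-$ and the running maximum rises by $a_+$.

Compare $X$ just before the first fall of the minimum and just after the last one. Since $\delta R$ is nondecreasing, $a_-\le w+2\mathcal E_n$. The same comparison for the maximum gives $a_+\le w+\delta(a_++a_-)+2\mathcal E_n$. As $\delta<1$,
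$$R_t-R_s\le C(w+\mathcal E_n). \tag{16}$$
Take $s=0$ and $t=n$. By (15), a.s. $R_n\le C\max_{j\le n}|\mathcal M_j|$ for all large $n$. Doob's inequality shows that $R_n/\sqrt n$ is tight under $P_\omega$. Hence $\mathcal E_n/\sqrt n\to0$ in $P_\omega$-probability.

**Step 3: the martingale.** For every $k$,
$$0\le n-\langle\mathcal M\rangle_n\le k(R_n+1)+\sum_xL_n(x)\chi_x(k).$$
On $\{R_n<m\}$, (5) gives $L_n(x)\le\tau_x(1+D_{x+1}^m)$ for $0\le x<m$, and a reflected bound holds for negative $x$. Take $m=\lceil b\sqrt n\,\rceil$. By (7) and the ergodic theorem, for a.e. $\omega$,
$$\limsup_n\frac1nE_\omega\Big[\sum_xL_n(x)\chi_x(k);\ R_n<m\Big]\le Cb^2E\chi_0(k).$$
Let $k\to\infty$ and then $b\to\infty$. By Step 2, $\langle\mathcal M\rangle_n/n\to1$ in $P_\omega$-probability. The martingale functional central limit theorem gives $\mathcal M_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow\mathcal B$.

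**Step 4: the limit.** By (15) and (16), the pairs $(\mathcal M_{\lfloor n\cdot\rfloor},X_{\lfloor n\cdot\rfloor})/\sqrt n$ are tight. Every limit $(\mathcal B,\mathcal X)$ is continuous and satisfies (2). The rescaled martingales are bounded in $L^2$ at each fixed time, so $\mathcal B$ is a martingale in the joint filtration of $(\mathcal B,\mathcal X)$. By Lévy's characterization, it is a Brownian motion in that filtration. The theorem of Chaumont and Doney, with $\alpha=\delta$ and $\beta=-\delta$, identifies the law of $\mathcal X$. ∎
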